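\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Cobordism maps on periodic Floer homology induced by Lefschetz fibrations in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G.~Chen used holomorphic curves to define the cobordism map on periodic Floer homology (PFH) for an elementary Lefschetz fibration of genus $g$. He evaluated it, without insertions, in the degrees $Q>g-1$ and $Q\le (g-1)/2$. We extend both results. After a Hamiltonian isotopy of the boundary monodromy, a count of holomorphic curves defines a cobordism map for every relatively minimal Lefschetz cobordism of fiber genus at least two, in every degree. For the elementary fibration we show, again in every degree, that the map with insertions identifies PFH with an explicit free module. When $Q\ne g-1$ we determine all its values modulo two.
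\end{abstract}

\section{Introduction and Main results}
Let $Y\to S^1$ be a bundle of closed surfaces, and let $\omega$ be a closed $2$--form which is positive on the fibers. Hutchings' \emph{periodic Floer homology} $PFH_*(Y,\omega,Q)$ is built from collections of periodic orbits of total degree $Q$ and from holomorphic curves in $\R\times Y$ \cite{H1,HS1}. Lee and Taubes identified it with a Seiberg--Witten Floer cohomology \cite{LT}.

A \emph{fiberwise symplectic cobordism} is a Lefschetz fibration $\pi_W:W\to B$ with $\partial W=Y_+\sqcup(-Y_-)$, equipped with a closed form $\omega_W$ which is positive on the fibers and K\"ahler near the critical points. One would like to obtain a map on PFH by counting holomorphic currents of ECH index zero in $W$. The obstacle is that multiple covers can have negative index \cite[Section 5.5]{H3}. Chen overcame it under certain assumptions $(\spadesuit)$ in \cite{C1}, and for elementary fibrations, where $(\spadesuit)$ fails, in \cite{C2}.

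\emph{Throughout, the fiber $F$ is closed and connected of genus $g\ge2$. The fibration is relatively minimal and has at most one critical point in each fiber. The base is connected. Each of $Y_\pm$ is connected or empty, and they are not both empty.}

\paragraph{Elementary Lefschetz fibrations}
Let $(X,\pi_X,\omega_X)$ be Seidel's fibration over a disk with one critical point \cite{S2}, and suppose that its vanishing cycle $\gamma$ is non--separating. Its boundary $Y$ is the mapping torus of a Dehn twist. We put the twist in the normal form of \cite{HS1}, recalled in Section \ref{sec:model}. It has two elliptic fixed points $e_0,e_1$ in an annulus around $\gamma$. On the complementary surface $S$ it is the flow of a Morse function $f_S$. We call $e_0$, $e_1$ and the local minima of $f_S$ the \emph{minima}.

Choose a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H_1(F)$ with $a_g=\gamma$ and with $a_i,b_i$ in $S$ for $i<g$. Then $H_1(X)=H_1(F)/\langle a_g\rangle\subset H_1(Y)$, so $\A(X)=\Z[U]\otimes\Lambda^*H_1(X)$ acts on PFH. Under the assumptions $Q\ne g-1$ and $\int_F\omega_X\ge Q+1$, Theorem 1 of \cite{C2} provides a map
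\[
PFH(X,\omega_X)_J:\A(X)\otimes PFH_*(Y,\omega,Q)\to\Z .
\]
It evaluates this map on $1\otimes PFH_*$ when $Q>g-1$ or $2Q\le g-1$.

\paragraph{Results}
An embedded elliptic orbit of degree $q\le Q$ is \emph{$Q$--positive} if its rotation number lies in $(0,q/Q)$ modulo $1$, and \emph{$Q$--negative} if it lies in $(-q/Q,0)$ modulo $1$ \cite{H4,C1}. We call $\omega_W$ \emph{$Q$--adapted} if every embedded orbit of degree at most $Q$ is positive hyperbolic, or is $Q$--negative and lies in $Y_+$, or is $Q$--positive and lies in $Y_-$. The space $\mathcal J_h$ below is recalled in Section \ref{sec:review}.

\begin{thm}\label{thm1}
Let $(W,\pi_W,\omega_W)$ be a fiberwise symplectic cobordism and let $Q\ge1$.
\begin{enumerate}[label=\textbf{\Alph*.}]
\item The form $\omega_W$ becomes $Q$--adapted after adding an exact form which is supported in a collar of $\partial W$ and vanishes on the fibers.
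\item Suppose that $\omega_W$ is $Q$--adapted. For a generic tame $J$ sufficiently close to $\mathcal J_h$, the signed count of $J$--holomorphic currents of ECH index zero is a chain map. It induces a homomorphism
\[
PFH(W,\omega_W)_J:PFH_*(Y_+,\omega_+,Q)\to PFH_*(Y_-,\omega_-,Q)
\]
over the universal Novikov ring with integer coefficients. The empty manifold is assigned the coefficient ring.
\end{enumerate}
\end{thm}

We return to $X$. Each relative homology class bounded by an orbit set $\alpha$ is $Z_\alpha+m[F]$, where $Z_\alpha$ is a reference class. Put $\Lambda=\Z$ if $Q\ne g-1$. If $Q=g-1$, put $\Lambda=\Z[[\zeta]]$ and give this class the weight $\zeta^m$. Write $b=b_g$, and list $a_1,b_1,\dots,a_{g-1},b_{g-1}$ as $c_1,\dots,c_{2g-2}$. For $L\subset\{1,\dots,2g-2\}$ let $c_L$ be the corresponding ordered product. Define
\[
\cB_Q=\{b^\nu c_LU^j:\ \nu\in\{0,1\},\ |L|+j\le Q-1\}\ \cup\ \{c_L:\ |L|=Q\}.
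\]

Next consider a partition $\{1,\dots,g\}=L_0\sqcup L_1\sqcup L_2$, together with a choice of $\eta_i\in\{a_i,b_i\}$ for each $i\in L_0$. In $\A(X)\otimes\Z_2$, where $a_g=0$, put $\eta_{L_0}=\prod_{i\in L_0}\eta_i$ and $\xi_L=\prod_{i\in L}(U+a_ib_i)$. With $r=Q+1-|L_0|-2|L_1|$, set
\begin{equation}\label{eq:rho}
\rho=\eta_{L_0}\,\xi_{L_1}U^{\max(r,0)},\qquad
\rho'=\eta_{L_0}\,\xi_{L_2}U^{\max(-r,0)}.
\end{equation}
Let $\mathcal I_Q$ be the ideal generated by all the elements $\rho$ if $Q<g-1$, and by all the elements $\rho+\rho'$ if $Q>g-1$.

\begin{thm}\label{thm2}
Let $Q\ge1$, let the fiber of $X$ have any area, and let $J$ be generic, tame and sufficiently close to $\mathcal J_h$. In parts \textbf{B} and \textbf{C}, choose $f_S$ with one local maximum and no interior local minimum.
\begin{enumerate}[label=\textbf{\Alph*.}]
\item Counting holomorphic currents defines a homomorphism
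\[
\Phi=PFH(X,\omega_X)_J:\A(X)\otimes PFH_*(Y,\omega,Q)\to\Lambda .
\]
Only classes with $m\ge0$ contribute. On the chain level and without insertions, the classes with $m=0$ contribute $1$ for a product of minima and $0$ for any other generator. If $Q>g-1$, this is the whole count.
\item The map
\[
PFH_*(Y,\omega,Q)\to\Lambda^{\cB_Q},\qquad x\mapsto\big(\Phi(a\otimes x)\big)_{a\in\cB_Q}
\]
is an isomorphism. Thus PFH has a unique basis $\{\mathbf x_a\}_{a\in\cB_Q}$ with $\Phi(a\otimes\mathbf x_{a'})=\delta_{aa'}$. If $Q<g-1$, then $[e_0^ie_1^{Q-i}]=\mathbf x_1$ for $0\le i\le Q$. If $Q=g-1$, this holds up to a factor in $1+\zeta\Z[[\zeta]]$.
\item Suppose that $Q\ne g-1$. The integers $\Phi(a\otimes\mathbf x_{a'})$, for $a\in\A(X)$ and $a'\in\cB_Q$, do not depend on $J$. The set $\cB_Q$ is a basis of $(\A(X)\otimes\Z_2)/\mathcal I_Q$, and $\Phi(a\otimes\mathbf x_{a'})$ is congruent modulo $2$ to the coefficient of $a'$ in the class of $a$.
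\end{enumerate}
\end{thm}

\begin{remark}
Part \textbf{B} of Theorem \ref{thm2} covers the degrees $(g-1)/2<Q\le g-1$, which are absent from the computation in \cite{C2}. The formula found there for $2Q\le g-1$, namely that $[e_0^Q]$ goes to $1$ and the remaining generators go to $0$, holds for all $Q<g-1$ in the basis $\{\mathbf x_a\}$. The group itself was computed in \cite{HS1} when $g$ is large compared with $Q$. For $Q<g-1$ the corresponding Heegaard Floer group was computed by Jabuka and Mark \cite{JM}.
\end{remark}

\begin{remark}
Theorem \ref{thm1} imposes no condition on the genus of the base. To our knowledge it is new for general Lefschetz fibrations over a disk. Several of its ingredients are known. The use of small rotation numbers to control multiple covers is due to Hutchings \cite{H4}. Gerig \cite{G} handled the multiply covered planes and cylinders which remain, and Section \ref{sec:maps} follows his scheme. Chen \cite{C2} observed that such boundary conditions make the ECH index non--negative. What we add is that they can always be arranged, by removing the negative hyperbolic orbits. This is opposite to the removal of elliptic orbits in \cite{CGH}. Rooney \cite{R} defines ECH cobordism maps in the absence of elliptic orbits by counting buildings.
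\end{remark}

\begin{remark}
The elements $\rho$ are Macdonald's relations for $H^*(\mathrm{Sym}^QF)$ \cite{Ma}, and $\rho+\rho'$ has the form of the quantum relations of Bertram and Thaddeus \cite{BT}. Bases obtained from relative invariants with insertions were used by Mu\~noz and Wang for $S^1\times F$ \cite{MW}, and by Chen for prequantization bundles \cite{C3}. The latter paper also reports work of S.~Zhou on the PFH of $S^1\times F$. These arguments glue two pieces into a ruled surface. Our proof of part \textbf{B} takes place in the PFH complex.
\end{remark}

\begin{remark}
Gauge theory and Heegaard Floer homology enter only in part \textbf{C} of Theorem \ref{thm2}. That part shows that $\Phi$ is independent of $J$ up to a unique isomorphism, which is one form of the independence expected in \cite{C2}. We do not prove that our maps agree with the Seiberg--Witten cobordism maps, or that the maps of Theorem \ref{thm1} are independent of choices. For insertions outside the span of $\cB_Q$, our formula is only modulo $2$ and excludes $Q=g-1$.
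\end{remark}

\paragraph{Motivations}
Hutchings and Sullivan \cite{HS1} suggested that the invariants of a Lefschetz pencil should be assembled from distinguished classes in the Floer homology of a Dehn twist. This calls for maps attached to fibrations over a disk with any number of critical points. It also calls for a description of the basic class in every degree. Theorem \ref{thm2} says that this class generates the periodic Floer cohomology as an $\A(X)$--module.

\paragraph{Idea of the proof}
Elliptic and negative hyperbolic matrices lie in the same component of $\{M\in SL_2(\R):\det(M-1)\ne0\}$. Hence the type of such an orbit can be changed at the cost of creating orbits of larger period only. Induction on the period gives adapted forms. For the elementary fibration we filter the complex by $m$. A curve with $m=0$ and index at most two is either confined to the twisting annulus or is a cylinder of degree one. This lets us compute all the insertions in $\cB_Q$ to leading order, and the resulting matrix is triangular with units on the diagonal. The curves with $m>0$ cannot destroy its invertibility. Finally, Zemke's adjunction relation \cite{Z} gives elements of the annihilator of PFH, and part \textbf{B} shows that they generate it modulo $2$.

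\section{Preliminaries}

\subsection{Review of the ECH index and periodic Floer homology}\label{sec:review}
General references are \cite{H1,H2,H3}. We consider only orbit sets of degree at most $Q$, and write them multiplicatively. An orbit set is an \emph{ECH generator} if its hyperbolic orbits have multiplicity one.

\paragraph{Almost complex structures}
Let $\overline W$ be the completion of $W$ by cylindrical ends, and let $\Omega_W=\omega_W+\pi_W^*\omega_B$ with $\omega_B$ large. As in \cite{C2}, we call $J$ \emph{tame} if it is tamed by $\Omega_W$, is standard near the critical points, and satisfies the following conditions on the ends. It is translation invariant, it sends $\partial_s$ to the Reeb field $R$, and it preserves the vertical bundle along the orbits of degree at most $Q$. The subspace $\mathcal J_h$ consists of those $J$ which preserve the vertical and horizontal bundles and make $\pi_W$ holomorphic.

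In a symplectization $J$ preserves $\ker\omega=\langle\partial_s,R\rangle$. Hence $\omega$ is positive on every other complex line.

\paragraph{Index inequalities}
Suppose that all orbits are positive hyperbolic, $Q$--positive or $Q$--negative. Choose trivializations $\tau$ in which their covers of degree at most $Q$ have Conley--Zehnder index $0$, $1$ or $-1$ respectively. An elliptic end is \emph{favorable} if it is a positive end at a $Q$--negative orbit or a negative end at a $Q$--positive orbit. Otherwise it is \emph{unfavorable}. Let $h(C)$ be the number of hyperbolic ends of a connected curve $C$, let $n(C)$ be the number of unfavorable ends, and let $e_Q(C)$ be the total multiplicity of the favorable ends. The Fredholm index is
\begin{equation}\label{eq:ind}
\ind C=2g(C)-2+2c_\tau(C)+h(C)+2n(C).
\end{equation}
Let $J$ be generic, and let $C$ be simple, irreducible and not a trivial cylinder. We use the following facts from \cite[Section 4]{H2} and \cite[Sections 3 and 5.1]{H3}.
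\begin{enumerate}[label=(F\arabic*)]
\item $I(C)\ge\ind C\ge0$. If $I(C)=\ind C$, then $C$ is embedded and satisfies the partition conditions. Here these say that $C$ has at most one favorable end at each orbit and that its other ends have multiplicity one.
\item $2Q_\tau(C)\ge2g(C)-2+\ind C+h(C)+2e_Q(C)$.
\item If $C'\ne C$ is another simple irreducible curve, then $Q_\tau(C,C')\ge0$. The inequality is strict if both have a favorable end at the same orbit.
\end{enumerate}
For (F2) and (F3), recall that the asymptotic winding number is at most $0$ at a positive end and at least $0$ at a negative end, strictly so if the end is favorable. The writhe and linking bounds then make all asymptotic terms non--positive. A favorable end of multiplicity $k$ contributes at most $1-k$ to the writhe, and two favorable ends at one orbit contribute at most $-1$ to the linking number. Now (F2) is the relative adjunction formula, and (F3) is positivity of intersections.

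The Conley--Zehnder term of the ECH index is linear in the multiplicities. Therefore a current $\cC=\sum d_kC_k$ satisfies
\begin{equation}\label{eq:quad}
I(\cC)=\sum_kd_kI(C_k)+\sum_kd_k(d_k-1)Q_\tau(C_k)+2\sum_{k<l}d_kd_lQ_\tau(C_k,C_l).
\end{equation}

\paragraph{The complex and its operations}
In a symplectization every current has $I\ge0$, and those with $I=0$ consist of trivial cylinders. A current with $I=1$ has exactly one further component, with $I=\ind=1$. The differential counts these currents between ECH generators modulo translation. A loop $c\subset Y$ acts by the same count, weighted by the intersection number with $c$. The $U$--map counts currents with $I=2$ through a generic point. These consist of trivial cylinders and one component with $I=\ind=2$. All these operations are chain maps; see \cite[Section 12.1]{HS2} and \cite[Section 2.5]{HT3}. We use the orientations of \cite[Section 9]{HT2}, for which positive hyperbolic orbits anticommute.

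The universal Novikov ring consists of the series $\sum n_iT^{\lambda_i}$ with $n_i\in\Z$ and $\lambda_i\to\infty$. Over this ring a current has weight $T^{E}$, where its energy $E$ is the integral of $\omega_W$ or $\omega_\pm$.

\paragraph{Gluing}
We use the gluing theorem of Hutchings and Taubes in the following form, and in the symmetric form at $Y_-$.

\begin{theorem}[\cite{HT1,HT2}]\label{thm:glue}
Let $J$ be generic. Let $\cC_+$ be a current with $I=1$ in $\R\times Y_+$ from an ECH generator to an orbit set $\alpha'$. Let $u_0$ be a curve in $\overline W$ with positive orbit set $\alpha'$, each of whose components is embedded of Fredholm index zero. Suppose that each orbit of $\alpha'$ is of one of the following types.
\begin{enumerate}[label=(\alph*)]
\item All the ends to be glued there have multiplicity one, the trivial cylinders being taken as separate copies, and a matching of these ends is fixed.
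\item The orbit is elliptic, no component of $u_0$ with an end there is repeated, and the ends of $u_0$ there satisfy the partition condition. The trivial cylinder is covered so that the positive ends of $\cC_+$ there satisfy the partition condition.
\end{enumerate}
Then the signed number of ends of the index one moduli space obtained by gluing, with branched covers of trivial cylinders inserted at the orbits of type (b), is $\pm1$. It is the product of the signs of $\cC_+$, of $u_0$, and of the matching of hyperbolic ends.
\end{theorem}

This is \cite[Theorem 1.13]{HT1}, together with the evaluation of the gluing coefficients in Section 7 of that paper. It is stated there for two symplectization levels. The analysis takes place on the necks and in the normal bundles of the separate components, and it is applied with the lower level in a cobordism in \cite[Section 3]{G} and \cite{C1,C2}. Ends are counted by truncating the moduli space as in \cite[Section 7]{HT1}.

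\subsection{The elementary Lefschetz fibration}\label{sec:model}
Fix an irrational $\delta\in(0,1/(2Q))$. Write $F=A\cup S$, where $A=[-\delta,1+\delta]\times S^1$ has area form $dx\wedge dy$, up to an overall constant which we suppress. The monodromy $\phi$ is that of \cite[Section 5.1]{HS1}. On $A$ it is the twist $(x,y)\mapsto(x,y-x)$, slightly perturbed near the circles $x=p/q$ with $q\le Q$. Each such circle gives a $Q$--negative orbit $e_{p/q}$ and a positive hyperbolic orbit $h_{p/q}$. For $i=0,1$ we write $e_i=e_{i/1}$ and $h_i=h_{i/1}$.

On $\hat S=S\cup\{x\le\delta\}\cup\{x\ge1-\delta\}$, the map $\phi$ is the time one flow of a Morse function $H$. This function equals $f_S$ on $S$, and it is a small perturbation of $x^2/2$ and of $(x-1)^2/2$ on the two collars. The only orbits of degree at most $Q$ in $\hat S$ are the critical points of $H$. Minima are $Q$--negative, saddles are positive hyperbolic, and maxima are $Q$--positive.

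The map $\phi$ is Hamiltonian isotopic to Seidel's monodromy \cite[Section 2.3]{C2}. We insert this isotopy in a collar of $Y$. Then $X=E\cup(\hat S\times D)$, where $E$ is a $4$--ball, and $\omega_X=\omega_F+d(\chi H\,dt)$ on $\hat S\times D$ for a radial cutoff function $\chi$.

Let $Z_\alpha$ be the sum of the disks $\{o\}\times D$ over the factors $o$ of $\alpha$ in $\hat S$, and of the unique class in $E$ bounded by the remaining factors. We have $H_2(X)=\Z[F]$. Write $\alpha=\prod_i\gamma_i$ with repetitions. Let $p_i/q_i$ be the slope of $\gamma_i$, taken to be $0/1$ in $S$. The computation of \cite[Section 3]{C2} gives $c_\tau(Z_\alpha)=\sum q_i$ and
\begin{equation}\label{eq:I0}
I_0(\alpha):=I(Z_\alpha)=\sum_i\big(q_i+CZ_\tau(\gamma_i)\big)+\sum_{i,j}\min\{p_i(q_j-p_j),\,p_j(q_i-p_i)\}.
\end{equation}
Thus a fixed point adds its Morse index to $I_0$, and any other factor forces $I_0\ge2$. Put $N=Q+1-g$. In degree $Q$ we have
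\begin{equation}\label{eq:Im}
I(Z_\alpha+m[F])=I_0(\alpha)+2mN .
\end{equation}
For $Z\in H_2(Y,\alpha,\beta)$, define $m(Z)$ by $Z+Z_\beta=Z_\alpha+m(Z)[F]$. This is the wrapping number of \cite{HS1}. We have $c_\tau(Z)=2m(1-g)$, and $I(Z)=I_0(\alpha)-I_0(\beta)+2mN$ in degree $Q$.

\begin{lemma}\label{lem:m}
Let $J$ be generic and sufficiently close to $\mathcal J_h$. Each minimum $o$ bounds a regular holomorphic plane $P_o$ in the class $Z_o$, with sign $+1$. Every holomorphic curve in $\overline X$ or $\R\times Y$ has $m\ge0$. An irreducible simple curve in $\overline X$ with $m=0$ and an end at $o$ equals $P_o$.
\end{lemma}
\begin{proof}
The completion of $\{o\}\times D$ is horizontal, so it is holomorphic for every $J_0\in\mathcal J_h$. It has index zero and is regular by automatic transversality \cite{W}. Hence it persists for nearby $J$. Its normal operator can be deformed to a complex linear one with the same Conley--Zehnder index. It stays invertible during the deformation for the same reason, so the sign is $+1$.

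We have $Q_\tau(Z_\alpha,Z_o)=0$ and $[F]\cdot Z_o=1$. Therefore $m(C)=Q_\tau(C,P_o)$ in $\overline X$, and $m(C)=Q_\tau(C,\R\times o)$ in $\R\times Y$. The remaining claims follow from (F3).
\end{proof}

\subsection{Periodic orbits}
The next lemma produces adapted forms.

\begin{lemma}\label{lem:dyn}
Every area preserving map $\phi$ of a closed oriented surface is Hamiltonian isotopic to one whose orbits of period at most $Q$ are all positive hyperbolic or $Q$--negative. The same holds with $Q$--positive in place of $Q$--negative.
\end{lemma}
\begin{proof}
Suppose that the orbits of period less than $q\le Q$ have the required types. Their iterates of degree at most $Q$ are non--degenerate, so this is a $C^1$--open condition. After a small Hamiltonian perturbation, the orbits of minimal period $q$ are also non--degenerate, and hence finite in number.

Let $p$ lie on one of them which is not positive hyperbolic. In a Darboux chart centered at $p$, the derivative of $\psi=\phi^q$ lies in the connected set $\{M\in SL_2(\R):\operatorname{tr}M<2\}$. Join it within this set to a small rotation of the desired sign. There are constants $c,K>0$ such that $|Mz-z|\ge c|z|$ and $\|M\|\le K$ along the path.

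Subdivide the path finely. Let $M=d\psi(0)$, and let $M'$ be the next point of the subdivision. Cutting off the small quadratic Hamiltonian which generates $M^{-1}M'$ gives a Hamiltonian map $\sigma$ supported in the unit disk, with
\[
d\sigma(0)=M^{-1}M',\qquad |\sigma(z)-z|\le\tfrac{c}{2K}|z| .
\]
The mesh needed for this depends only on $c$ and $K$. The map $\sigma_r(z)=r\sigma(z/r)$ has the same two properties and is supported in the disk $\Delta_r$ of radius $r$. For small $r$ and $0\ne z\in\Delta_r$,
\[
|\psi\sigma_r(z)-z|\ge c|z|-\tfrac c2|z|-o(|z|)>0 .
\]
Take $r$ so small that the disks $\phi^i(\Delta_r)$, $0\le i<q$, are disjoint and miss all other orbits of period at most $q$. An orbit of $\phi\sigma_r$ which meets $\Delta_r$ then has period at least $q$, and $(\phi\sigma_r)^q=\psi\sigma_r$ on $\Delta_r$. So $\phi\sigma_r$ has the same orbits of period at most $q$ as $\phi$. The only change in their linearizations is that $M$ has become $M'$.

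Finitely many such steps give the orbit of $p$ the required type. We treat the other orbits of period $q$ in the same way, and then pass to $q+1$.
\end{proof}

\section{A formula for the leading part of the complex}\label{sec:lead}
In this section $Y=\partial X$, and $f_S$ has one maximum $v$ and $2g-1$ saddles. Place the base point of $U$ and the loops $c_i$ in the interior of $S$ in one fiber. Let $\mathsf C$ be the free abelian group on the ECH generators of degree at most $Q$. It is graded by the degree and by the index $I_0$.

By Lemma \ref{lem:m}, the currents with $m=0$ define a differential $\partial_0$ on $\mathsf C$, together with chain maps for $U$, $c_i$ and $b$. \emph{In this section these letters denote the $m=0$ parts.} Let $\varepsilon:\mathsf C\to\Z$ be $1$ on each $e_0^ie_1^k$ and $0$ on the other generators.

\begin{theorem}\label{thm:lead}
We have $\varepsilon\partial_0=0$. In degree $Q$, the map $z\mapsto(\varepsilon(az))_{a\in\cB_Q}$ induces an isomorphism $H_*(\mathsf C,\partial_0)\to\Z^{\cB_Q}$.
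\end{theorem}

\subsection{Proof of Theorem \ref{thm:lead}}

\paragraph{Slices}
We recall the local energy argument of \cite{HS1}. Let $Y_A$ be the mapping torus of $A$. Away from the perturbations it has coordinates in which $R=\partial_t-x\partial_y$ and $\omega=dx\wedge(dy+x\,dt)$.

Let $C$ be an irreducible nontrivial curve from $\alpha$ to $\beta$ with $m(C)=0$. Let $\sigma(x)\in H_1(T^2)$ be the class of its slice at $x$, oriented as the boundary of the part to the left. Put
\[
f(x)=\int_{\sigma(x)}(dy+x\,dt).
\]
The integral of $f$ over an unperturbed interval is the $\omega$--area of the corresponding part of $C$. Hence $f\ge0$ there, and $C$ misses any such open interval on which $\sigma=0$.

The form $dy+x\,dt$ has integral $qx-p$ over an orbit of slope $p/q$. So $f$ extends to a continuous piecewise linear function. At $p/q$ its slope increases by $q$ times the multiplicity of that slope in $\beta$, minus $q$ times its multiplicity in $\alpha$.

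The tori $x=-\delta$ and $x=1+\delta$ bound the solid tori $\partial S\times D$ in $X$. These miss $Z_\alpha$ and $Z_\beta$, and they meet $F$ in their cores. Since $m=0$, the two slices are null--homologous in the solid tori. They are therefore multiples of $[e_0]$ and $[e_1]$ respectively, so $f(0)=f(1)=0$.

For $i=0,1$, let $k_i\ge0$ and $s_i\ge0$ be the rates at which $f$ grows as $x$ moves from $i$ towards $S$ and towards $1/2$ respectively. Then
\begin{equation}\label{eq:slopes}
\begin{split}
k_i+s_i&=\#\{\text{factors of slope $i$ in }\beta|_A\}-\#\{\text{factors of slope $i$ in }\alpha|_A\},\\
k_0+k_1&=\deg\alpha|_S-\deg\beta|_S .
\end{split}
\end{equation}
If $k_i$ or $s_i$ vanishes, then $C$ misses the corresponding torus $x=i\pm\delta$.

\begin{lemma}\label{lem:cyl}
Let $C$ be a nontrivial irreducible simple curve between ECH generators, with $m(C)=0$ and $I(C)=\ind C\le2$. Suppose that all its ends are at covers of fixed points, or that $C\not\subset\R\times Y_A$. Then $C$ is a cylinder of degree one.
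\end{lemma}
\begin{proof}
Consider the first case. Let $d$ be the degree of $C$, and let $\mu$ denote the Morse index. By (F1), the positive ends with $\mu\ne0$ and the negative ends with $\mu\ne2$ have multiplicity one. Writing $k$ for the multiplicity of an end, we get
\[
I(C)=\sum_{\text{positive}}k\mu+\sum_{\text{negative}}k(2-\mu)-2d=h(C)+2n(C)-2d .
\]
Comparison with \eqref{eq:ind} gives $g(C)+d=1$, as required.

Consider the second case, and suppose that $k_0$ and $s_0$ are both positive. By \eqref{eq:slopes}, $\beta|_A$ has at least two factors of slope $0$. At most one of them is $h_0$, and negative ends at $e_0$ have multiplicity one. These ends therefore contribute at least $3$ to $h+2n$. The slope of $f$ is negative somewhere in $(0,1)$ and ends at $k_1\ge0$. Hence there is also a negative end of positive slope, which contributes at least $1$. Since $k_0>0$, there is a positive end in $S$. It contributes at least $1$, because $S$ has no minimum. Now \eqref{eq:ind} gives $\ind C\ge3$, a contradiction.

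Thus $k_0s_0=0$, and likewise $k_1s_1=0$. The connected curve $C$ misses a torus near $x=0$ and a torus near $x=1$. It does not lie over $A$, so it lies over $\hat S$, and the first case applies.
\end{proof}

\paragraph{Degree one}
Let $V$ be the degree one part of $\mathsf C$, and let $V_S\subset V$ be the span of the saddles of $f_S$. The next lemma is a chain level form of Seidel's computation \cite{S1}.

\begin{lemma}\label{lem:one}
For suitable orientations of $h_0$ and $h_1$, the following hold.
\begin{enumerate}
\item $\partial_0h_i=0$ and $\partial_0v=h_0-h_1$. There is a surjection $\lambda:V_S\to\Z$ with $\partial_0w=\lambda(w)(e_0-e_1)$.
\item $\varepsilon(Uv)=\pm1$.
\item $\varepsilon(bh_0)=\varepsilon(bh_1)=\pm1$, and $\ker\lambda$ has a basis $w_1,\dots,w_{2g-2}$ with $\varepsilon(c_iw_k)=\delta_{ik}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a degree one cylinder with $m=0$, the function $f$ is linear on $[0,1]$, hence zero there. So the cylinder lies over $\hat S$. If its positive end is $e_i$ or $h_i$, then \eqref{eq:slopes} gives $k_0=k_1=0$, so it lies in $|x-i|<\delta$. These conclusions also hold for $s$--dependent families of almost complex structures with $J\partial_s=R$, because the slice argument uses only the sign of $\omega$.

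First let $J$ preserve the fibers and be given on $\hat S$ by a $t$--independent metric for which $H$ is Morse--Smale. The cylinders are solutions $u$ of Floer's equation, and $\partial_tu$ solves the linearized equation. Suppose that $\partial_tu\not\equiv0$. In a chart at either end it has mean zero in $t$, so its leading asymptotic eigenfunction is not constant. The eigenfunctions of winding number zero are the constant ones. Hence $\partial_tu$ has winding number at most $-1$ at the positive end and at least $1$ at the negative end. Its algebraic number of zeros is then negative, which is impossible.

So all the cylinders come from gradient lines. They are regular by \cite{W}, and $V$ is the Morse complex of $\hat S\simeq F\setminus\gamma$. The descending cell of $v$ is bounded by the descending circles of $h_0$ and $h_1$, and $\hat S$ is connected. This gives statement 1. Exactly one gradient line passes through the base point, and it runs from $v$ to a minimum. This gives statement 2. Moreover, $(c,z)\mapsto\varepsilon(cz)$ is, up to sign, the intersection pairing
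\begin{equation}\label{eq:pair}
H_1(F)/\langle\gamma\rangle\times H_1(F\setminus\gamma)\to\Z,
\end{equation}
which is perfect.

For general $J$, use the usual continuation map of fixed point Floer theory, counting only cylinders with $m=0$. There is no bubbling, since $\pi_2(Y)=0$. Nontrivial cylinders have positive energy, so this map is triangular with diagonal entries $1$. By the first paragraph and the grading, it fixes $e_i$, $h_i$ and $v$. This carries over statement 1.

The continuation map commutes with $U$ and with the loops up to chain homotopy. The homotopy for $U$ counts cylinders through the base point, so it vanishes on $\partial_0v=h_0-h_1$. This carries over statement 2, and \eqref{eq:pair} remains perfect. Finally, $H_1(V)=\ker\lambda\oplus\Z[h_0]$ and $[h_0]=[h_1]$. By the first paragraph $c_ih_0=0$. Thus \eqref{eq:pair} is block triangular, and statement 3 follows.
\end{proof}

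\paragraph{The differential and the operations}
Let $\mathsf T\subset\mathsf C$ be spanned by the generators in $A$, and let $\partial_A$ count the currents in $\R\times Y_A$. As a group, $\mathsf C$ is the part of $\mathsf T\otimes\Lambda^*V_S\otimes\Z[v]$ of degree at most $Q$. Put $D(v^j)=v^{j-1}$ and $D(1)=0$.

Recall that $I_0$ is additive under multiplication by a fixed point. So trivial cylinders in $S$ can be added to any curve with $m=0$ without changing its ECH index. The same holds for arbitrary trivial cylinders added to a degree one cylinder with $m=0$. Lemmas \ref{lem:cyl} and \ref{lem:one} now give, with Koszul signs,
\begin{equation}\label{eq:d0}
\partial_0=\partial_A+(e_0-e_1)\,\iota_\lambda+(h_0-h_1)D,\qquad U=(Uv)\,D .
\end{equation}
Here $\iota_\lambda$ is contraction. On generators without a factor $v$, the operator $c_i$ is the odd derivation which replaces a saddle $w$ of $f_S$ by $c_iw\in\Z e_0+\Z e_1$.

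A generator of index one is $y\,e_0^ie_1^k$, where $y$ is a hyperbolic fixed point. By the first case of Lemma \ref{lem:cyl}, the operators $\partial_0$ and $b$ act on it through $y$. In particular $\varepsilon\partial_0=0$, and
\begin{equation}\label{eq:b}
\varepsilon\big(b(y\,e_0^ie_1^k)\big)=\varepsilon(by).
\end{equation}

\paragraph{Homology}
The complex $\mathsf T$ splits according to the degree $d$ and the total numerator $P$, where $0\le P\le d$. By \cite[Theorem 3.1]{HS1}, the homology of each summand with $d\ge1$ is $H_*(S^1;\Z)$. (For integer coefficients see the introduction of \cite{HS1}, and \cite{HS2}. The local linearity of $J$ assumed in \cite{HS1} serves for asymptotic estimates which hold in general \cite{H2}.) The cocycles $\varepsilon$ and $\varepsilon\circ b$ identify the generators. They are $e_0^{d-P}e_1^P$ in index $0$, and any monomial obtained from it by replacing one $e_i$ with $h_i$ in index $1$.

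Choose $w_0$ with $\lambda(w_0)=1$. The subcomplex $\mathsf K=\mathsf T\oplus w_0\mathsf T$ is the cone of multiplication by $e_0-e_1$. On homology this multiplication sends a generator with numerator $P$ to a signed sum of the generators with numerators $P$ and $P+1$. It is therefore injective. Its cokernel $H_*(\mathsf K)$ is free, with basis
\[
1\ \ (d=0),\qquad e_0,\ h_0,\ h_1\ \ (d=1),\qquad e_0^d,\ h_0e_0^{d-1}\ \ (d\ge2).
\]
For $d\ge2$, the cocycle $\varepsilon\circ b$ is an isomorphism on the index one part. So \eqref{eq:b} shows that $(h_0-h_1)e_0^{d-1}$ vanishes in $H_*(\mathsf K)$.

Filter the degree $d\ge1$ part of $\mathsf K\otimes\Z[v]$ by the power of $v$. The only nonzero differential on the first page is $v^d\mapsto(h_0-h_1)v^{d-1}$. Later differentials raise the index in $\mathsf K$ by at least $3$, so they vanish. The homology thus has a basis of homogeneous cycles
\[
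z_{d,j,\nu}=v^jh_0^\nu e_0^{d-j-\nu}+(\text{lower powers of }v),\qquad 0\le j\le d-1,\quad\nu\in\{0,1\}.
\]
Put also $z_{0,0,0}=1$. By \eqref{eq:d0}, $\mathsf C$ is the tensor product of $\mathsf K\otimes\Z[v]$ with $\Lambda^*\ker\lambda$, where the second factor has zero differential. Hence in degree $Q$ its homology has the basis
\[
z_a=w_L\,z_{Q-|L|,j,\nu},\qquad a=b^\nu c_LU^j\in\cB_Q .
\]

\paragraph{The pairing}
Let $a=b^\nu c_LU^j$ and $a'=b^{\nu'}c_{L'}U^{j'}$ lie in $\cB_Q$. Give $U$ degree $2$ and the loops degree $1$. The index of $z_{a'}$ is $\deg a'$, so $\varepsilon(az_{a'})=0$ unless $\deg a=\deg a'$. Assume this equality.

If $j>j'$, then $U^jz_{a'}=0$. If $j=j'$, then $U^jz_{a'}=w_{L'}h_0^{\nu'}p$, where $p$ is a polynomial in $e_0,e_1$ with $\varepsilon(p)=\pm1$. By \eqref{eq:b} we may put $e_0=e_1=1$ in the rest of the evaluation. Each $c_i$ then acts as contraction with the dual of $w_i$. Thus $\varepsilon(az_{a'})=0$ unless $L\subset L'$. If $L=L'$, then $a=a'$ and the value is $\pm1$.

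Order $\cB_Q$ lexicographically by $(j,|L|)$. The matrix $\varepsilon(az_{a'})$ is triangular with diagonal entries $\pm1$. This proves Theorem \ref{thm:lead}. \qed

\section{Proof of the main results}

\subsection{Index constraints}
Let $W$ be a fiberwise symplectic cobordism whose boundary orbits of degree at most $Q$ are positive hyperbolic, $Q$--positive or $Q$--negative.

\begin{lemma}\label{lem:closed}
Let $J$ be generic and sufficiently close to $J_0\in\mathcal J_h$. Then there is no closed holomorphic curve in $\R\times Y_\pm$, and every closed simple curve in $\overline W$ has genus at least two.
\end{lemma}
\begin{proof}
The class $-c_1(TW)$ takes the value $2g-2$ on a fiber, and the value $2g'-1$ on a component of genus $g'$ of a reducible fiber. These numbers are positive by our standing assumptions. The Thurston--Gompf construction \cite[proof of Theorem 10.2.18]{GS} therefore represents $-c_1$ by a closed form $\kappa$ which is positive on the $J_0$--complex lines in $\ker d\pi_W$. It patches local representatives by a partition of unity on the base, so we can take $\kappa$ translation invariant on the ends.

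For large $K$ the form $\kappa+K\pi_W^*\omega_B$ tames $J_0$ uniformly, and hence tames all nearby $J$. Since $\omega_B$ is exact, every closed $J$--curve $C$ has $c_1(C)<0$. If $C$ is simple, then $0\le\ind C=2g(C)-2+2c_1(C)$ gives $g(C)\ge2$. In a symplectization $C\cdot C=0$, so $\ind C\le I(C)=c_1(C)<0$, which is impossible.
\end{proof}

Fix such a $J$. We shall construct the cobordism map under the following condition.
\begin{quote}
$(*)$ In every current of degree $Q$ with $I\le1$, each component of Fredholm index zero has genus at least two or has no unfavorable end.
\end{quote}
Following \cite{G}, a \emph{special plane} is an embedded plane of index zero whose end is favorable of multiplicity one. It has $c_\tau=1$ and $Q_\tau=0$. By (F3), each relative class contains at most one special plane. A \emph{hyperbolic cylinder} is an embedded cylinder of index zero with two hyperbolic ends of multiplicity one. It has $c_\tau=0$.

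\begin{lemma}\label{lem:struct}
Assume $(*)$. Every current $\cC=\sum d_kC_k$ of degree $Q$ in $\overline W$ has $I(\cC)\ge0$. If $I(\cC)\le1$, then the following hold.
\begin{enumerate}
\item Distinct components do not have favorable ends at the same orbit.
\item If $d_k\ge2$, then $C_k$ is a special plane or a hyperbolic cylinder.
\item If $I(\cC)=0$, or if $\cC$ runs between ECH generators, then $I(C_k)=\ind C_k$ for all $k$, and $I(\cC)=\sum d_k\ind C_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $I(\cC)\le1$. Let $C$ be a component. By \eqref{eq:ind}, $\ind C+h(C)$ is even. If $\ind C>0$, then (F2) gives $Q_\tau(C)\ge0$. If $g(C)\ge2$, it gives $Q_\tau(C)>0$. In the remaining case $C$ has an end by Lemma \ref{lem:closed}, and it has no unfavorable end by $(*)$. Hence $h(C)+2e_Q(C)\ge2$ and $Q_\tau(C)\ge0$. Here equality requires $(g(C),h(C),e_Q(C))$ to be $(0,0,1)$ or $(0,2,0)$.

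Thus all terms of \eqref{eq:quad} are non--negative. The last two sums are even, so they vanish. This gives statement 1 by (F3). If $d_k\ge2$, then $I(C_k)=Q_\tau(C_k)=0$, which gives statement 2. Statement 3 follows from (F1) when $I(\cC)=0$. Between ECH generators, $I(C_k)$ and $\ind C_k$ both have the parity of $h(C_k)$ and both lie in $\{0,1\}$, so they agree.
\end{proof}

\subsection{Cobordism maps}\label{sec:maps}
Let $\cM(\alpha,\beta,Z)$ be the space of currents in $\overline W$ in a class $Z$ of degree $Q$. We represent a current by the map $u$ which consists of $d_k$ separate copies of each $C_k$. When $I=0$, the sign of the current is the sign of $u$.

\begin{lemma}\label{lem:compact}
Assume $(*)$.
\begin{enumerate}
\item For any orbit sets, there are finitely many currents with $I=0$ and energy below a given bound.
\item Let $\alpha,\beta$ be ECH generators and let $I(Z)=1$. Then $\cM(\alpha,\beta,Z)$ is a $1$--manifold. A sequence without a convergent subsequence has a subsequence converging to a building of the following kind. One extreme level lies in a symplectization and has $I=1$. The other lies in $\overline W$ and represents a current with $I=0$. The levels between them are index zero covers of trivial cylinders.
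\end{enumerate}
\end{lemma}
\begin{proof}
In both cases the representing maps are regular of index $I$, by Lemma \ref{lem:struct}. Compactness for currents \cite[Section 9]{H1} leaves finitely many relative classes below an energy bound, both for the currents and for their components. Then \eqref{eq:ind} bounds the genus. So a sequence $u_n$ of representing maps has a subsequence converging to a building \cite{BEHWZ}. Every level has $I\ge0$, and these indices add up to $I(Z)$.

We compute the indices of the possible multiple covers by \eqref{eq:ind}. A connected cover of a trivial cylinder, of genus $g'$ with $k_+$ positive and $k_-$ negative ends, has index
\[
2g'-2+2k_-,\qquad 2g'-2+k_++k_-,\qquad 2g'-2+2k_+
\]
over a $Q$--negative, hyperbolic or $Q$--positive orbit respectively. A connected $d$--fold cover of a special plane has index $2g'-2+2d$. A cover of a hyperbolic cylinder has index $-\chi$. All these numbers are non--negative.

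If $I(Z)=1$, the level with $I=1$ contains a simple component of index one. In $\overline W$ this is Lemma \ref{lem:struct}(3), since that level then runs from $\alpha$ to $\beta$. Thus the simple components already account for $\ind u_n$. Each node adds $2$ to the total index, that is, $1$ for each branch. A constant component together with its branches contributes a positive amount, by stability. It follows that there are no nodes and that all covers have index zero. In particular, covers of special planes are separate copies, and covers of cylinders with hyperbolic ends are unbranched.

Suppose that there is a level in $\R\times Y_+$, and consider a connected cover of a trivial cylinder in the top one. Over a $Q$--positive orbit it has one positive end. This is an unfavorable end of $u_n$, so the cover has degree one. Over a $Q$--negative orbit it has one negative end. Its positive ends are favorable ends of one component of $u_n$, so there is only one. In all cases the cover is unbranched. By stability, the top level must contain a nontrivial component. The same applies to the bottom level in $\R\times Y_-$. So either there is no symplectization level, or the levels are arranged as in statement 2.

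Finally, a hyperbolic end of the level in $\overline W$ is joined by unbranched cylinders to an end of $u_n$ or of the nontrivial index one component. It therefore has multiplicity one. Hence covers of hyperbolic cylinders are also separate copies, and the level in $\overline W$ is the representing map of its current. Both statements now follow from regularity.
\end{proof}

\begin{prop}\label{prop:chain}
Assume $(*)$. The signed count $\Phi_W$ of currents with $I=0$ between ECH generators satisfies $\Phi_W\partial_+=\partial_-\Phi_W$, separately in each relative homology class.
\end{prop}
\begin{proof}
We count the ends of $\cM(\alpha,\beta,Z)$ with $I(Z)=1$. By symmetry it suffices to treat the breakings at $Y_+$. Consider a current $\cC_+$ from $\alpha$ to $\alpha'$ with $I=1$, and a current $\cC_0$ from $\alpha'$ to $\beta$ with $I=0$, of total class $Z$. There are finitely many such pairs modulo translation. Let $u_0$ represent $\cC_0$.

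The hyperbolic orbits of $\alpha'$ are of type (a) in Theorem \ref{thm:glue}, by the preceding proof. Suppose that an orbit of $\alpha'$ is the end of a special plane in $\cC_0$. By Lemma \ref{lem:struct}, all ends of $u_0$ there belong to copies of this plane. A connected index zero cover of the trivial cylinder has one negative end. Working upwards from $u_0$, all such covers have degree one. So this orbit is also of type (a), and all matchings there differ by permuting the copies of the plane.

The other elliptic orbits are of type (b). Indeed, the ends of $u_0$ there lie on components of multiplicity one. They satisfy the partition conditions by (F1) and Lemma \ref{lem:struct}(1). The same is true of the positive ends of a sequence converging to the building, because a special plane in the sequence would persist in $u_0$.

Conversely, a glued curve has Fredholm index one and its current lies in $\cM(\alpha,\beta,Z)$. Since $\alpha$ and $\beta$ are generators, only special planes can be multiply covered. Their connected multiple covers have index at least two. Hence the glued curve is the representing map of its current.

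By Theorem \ref{thm:glue}, the pair contributes one signed end for each matching, taken modulo permutations of identical components. If $\alpha'$ is an ECH generator, there is exactly one class of matchings. Otherwise $\cC_+$ has two negative ends at the same positive hyperbolic orbit. Exchanging them is an involution on the classes of matchings which reverses the sign. The sign of a class is well defined, because permuting copies of a hyperbolic cylinder permutes the hyperbolic ends evenly. So such pairs contribute zero.

The breakings at $Y_+$ thus give $\Phi_W\partial_+$. Those at $Y_-$ give $\partial_-\Phi_W$ with the opposite boundary orientation. The signed number of ends is zero.
\end{proof}

\paragraph{Proof of Theorem \ref{thm1}}
Apply Lemma \ref{lem:dyn} to the monodromies of $Y_\pm$. The isotopies are realized by replacing $\omega_\pm$ with $\omega_\pm+dG_\pm\wedge dt$ for functions $G_\pm$ on $Y_\pm$. Add $d(\chi G_\pm\,dt)$ to $\omega_W$, where $\chi$ is a cutoff function on the collar, and enlarge $\omega_B$ if necessary. This proves part \textbf{A}.

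For a $Q$--adapted form no curve in $\overline W$ has an unfavorable end, so $(*)$ holds. By Lemma \ref{lem:compact}(1) the weighted counts lie in the Novikov ring. Proposition \ref{prop:chain} proves part \textbf{B}. \qed

\paragraph{Proof of part A of Theorem \ref{thm2}}
We verify $(*)$. Unfavorable ends in $\overline X$ occur only at maxima of $f_S$. If $Q\ge g-1$, then \eqref{eq:Im} and Lemma \ref{lem:m} show that a current with $I\le1$ has $I_0(\alpha)\le1$. Such an $\alpha$ contains no maximum.

Now let $Q<g-1$, and let $C$ be an index zero component of degree $q$ with $n(C)\ge1$. By \eqref{eq:ind},
\[
2g(C)-2=4m(g-1)-2q-h(C)-2n(C).
\]
For $m=0$ the right side is at most $-4$, so $m\ge1$. Since $h(C)+2n(C)\le2q$, the right side is at least $4(g-1)-4q>0$. Hence $g(C)\ge2$, and $(*)$ holds.

Put $\mathcal R=\Z[\zeta]$ if $N\ne0$, and $\mathcal R=\Z[[\zeta]]$ if $N=0$. Weight every current by $\zeta^m$. When $N\ne0$, the index and the orbit sets determine $m$. So in both cases the complex, its operations and the cocycle $\Phi_X$ of Proposition \ref{prop:chain} are defined over $\mathcal R$. If $N\ne0$, we pass to $\Lambda=\Z$ by putting $\zeta=1$. Define $\Phi(a\otimes x)=\Phi_X(ax)$.

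By \eqref{eq:I0}, a class with $m=0$ has index zero exactly when $\alpha=\prod o^{d_o}$ is a product of minima. All components of a current in this class have $m=0$, and none is closed. By Lemma \ref{lem:m} the current is $\sum d_oP_o$, with sign $+1$. If $N>0$, then \eqref{eq:Im} excludes $m>0$. \qed

\paragraph{Proof of part B of Theorem \ref{thm2}}
Consider the chain map $\Psi=(\Phi_X\circ a)_{a\in\cB_Q}$ from the degree $Q$ complex over $\mathcal R$ to $\mathcal R^{\cB_Q}$, where the target has zero differential. Grade the generators by $I_0$, give the summand of $a$ the degree $\deg a$, and put $\deg\zeta=-2N$. Then $\Psi$ preserves the grading.

By part \textbf{A} and Theorem \ref{thm:lead}, the cone of $\Psi$ is acyclic modulo $\zeta$. A finitely generated acyclic complex of free abelian groups has a contraction $k$ of degree one. If $\mathsf d$ is the full differential of the cone, then $\mathsf dk+k\mathsf d=1+\zeta M$ for some operator $M$. For $N=0$ this is invertible over $\Z[[\zeta]]$. For $N\ne0$ the operator $\zeta M$ moves the degree of the finitely many generators strictly in one direction. It is thus nilpotent, and $1+\zeta M$ is again invertible. Hence the cone is contractible. It remains so over $\Lambda$, which proves that $\Psi$ is an isomorphism on homology.

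Let $N\le0$. A current in $\R\times Y$ from $e_0^ie_1^{Q-i}$ to $\beta$ has $I=-I_0(\beta)+2mN\le0$. So this generator is a cycle, and it is annihilated by $U$ and by all loops. The value of $\Phi_X$ on it is $1$ if $N<0$, and lies in $1+\zeta\Z[[\zeta]]$ if $N=0$. This identifies its class. \qed

\subsection{Relations}
We need the case of Zemke's adjunction relation in which the cobordism is a product.

\begin{theorem}[{\cite[Theorem 1.5]{Z}}]\label{thm:zemke}
Let $\Sigma$ be a closed connected oriented surface in a closed connected oriented $3$--manifold $M$, and let $\mathfrak s$ be a spin$^c$ structure. Suppose that a simple closed curve divides $\Sigma$ into two pieces. Let their standard symplectic bases $(a_i,b_i)$ be indexed by $L_1$ and $L_2$. If $\langle c_1(\mathfrak s),\Sigma\rangle=2|L_1|-2|L_2|$, then $\xi_{L_1}+\xi_{L_2}$ annihilates $HF^-(M,\mathfrak s;\Z_2)$.
\end{theorem}

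\begin{lemma}\label{lem:rel}
Let $\Sigma\subset M$ be as above, with any symplectic basis of $H_1(\Sigma)$. Let $L_0\sqcup L_1\sqcup L_2$ be a partition of its indices with $\langle c_1(\mathfrak s),\Sigma\rangle=2|L_1|-2|L_2|$. Then $\eta_{L_0}(\xi_{L_1}+\xi_{L_2})$ annihilates $HF^-(M,\mathfrak s;\Z_2)$.
\end{lemma}
\begin{proof}
Every symplectic basis is represented by a standard system of curves. So the case $L_0=\emptyset$ is Theorem \ref{thm:zemke}.

We treat even $|L_0|$ by induction. Take distinct $k,l\in L_0$. After replacing $(a_i,b_i)$ with $(b_i,-a_i)$ where necessary, we have $\eta_k=b_k$ and $\eta_l=a_l$. Move $k$ to $L_1$ and $l$ to $L_2$. Apply the inductive hypothesis to the given basis, and also to the symplectic basis in which $a_k,b_l$ are replaced with $a_k+a_l,\ b_l-b_k$. This replacement adds $a_lb_k$ to both $U+a_kb_k$ and $U+a_lb_l$. The sum of the two relations is the desired one.

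If $|L_0|$ is odd, pass to $M\#(S^1\times S^2)$ with the torsion spin$^c$ structure on the new summand. Attach to $\Sigma$ a tube running once around $S^1$. The new handle has a null--homologous meridian, and its longitude is the generator $y$ of $H_1(S^1\times S^2)$. Put its index in $L_0$ and choose $\eta=y$. By the even case, $y\,\eta_{L_0}(\xi_{L_1}+\xi_{L_2})$ acts as zero. The Floer homology of the connected sum is $HF^-(M,\mathfrak s;\Z_2)\otimes H_*(S^1)$, where $y$ sends the top generator of the second factor to the bottom one \cite[Proposition 6.4]{OS}. So the factor $y$ can be removed.
\end{proof}

We also use the following comparison theorem. All generators of degree $Q$ have the class $\Gamma=Q[e_0]\in H_1(Y)$. The associated spin$^c$ structure $\mathfrak s$ satisfies $\langle c_1(\mathfrak s),F\rangle=2N$. For $N\ne0$ the class $\Gamma$ is monotone, since $[\omega]$ and $c_1(\mathfrak s)$ both extend over $X$.

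\begin{theorem}[\cite{LT,KM,KLT}]\label{thm:compare}
Let $N\ne0$. As a module over $\Z[U]\otimes\Lambda^*H_1(Y)$, the group $PFH_*(Y,\omega,Q)$ is isomorphic to the monopole Floer cohomology of $(Y,\mathfrak s)$ with a monotone perturbation. In particular, its isomorphism type does not depend on $J$. The corresponding monopole Floer homology is isomorphic as a module to $HF^+(Y,\mathfrak s)$ if $N<0$, and to $HF^-(Y,\mathfrak s)$ if $N>0$.
\end{theorem}

The first isomorphism is that of Lee and Taubes \cite{LT}; for its compatibility with the operations see also \cite{T,CPPZ}. The second combines the comparison of monotone and balanced perturbations in \cite[Section 31]{KM} with the main theorem of \cite{KLT}. The orientation convention for $Y$ plays no role below.

\paragraph{Proof of part C of Theorem \ref{thm2}}
Let $\mathcal A\subset\A(X)$ be the annihilator of PFH. We claim that $\mathcal A$ is the kernel of $a\mapsto\Phi(a\otimes\cdot)$. Let $a$ lie in this kernel. Since $\Phi_X$ vanishes on odd classes, we may assume that $a$ has pure parity. Then $\Phi_X(a'ax)=\pm\Phi_X(aa'x)=0$ for all $a'\in\cB_Q$, so $ax=0$ by part \textbf{B}. This proves the claim.

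It follows from part \textbf{B} that the numbers $\Phi(a\otimes\mathbf x_{a'})$ are the unique integers $n_{a'}$ with $a-\sum n_{a'}a'\in\mathcal A$. By Theorem \ref{thm:compare}, $\mathcal A$ does not depend on $J$. So neither do these integers.

Next we show that each $\rho+\rho'$ annihilates $PFH_*\otimes\Z_2$. In the notation of \eqref{eq:rho} we have $|L_1|-|L_2|+r=N$. Add $|r|$ trivial handles to $F$ in $Y$. Put them in $L_1$ if $r>0$, and in $L_2$ if $r<0$. Each contributes a factor $U$, so Lemma \ref{lem:rel} shows that $\rho+\rho'$ annihilates $HF^-(Y,\mathfrak s;\Z_2)$.

The group $HF^+(Y,\mathfrak s;\Z_2)$ is killed by a power of $U$, because $\mathfrak s$ is not torsion. Hence the map from $HF^\infty$ to it vanishes, and it embeds in $HF^-$. So it is also annihilated by $\rho+\rho'$. By part \textbf{B}, PFH is free. By Theorem \ref{thm:compare} and universal coefficients, the dual of $PFH_*\otimes\Z_2$ therefore embeds equivariantly in $HF^\pm(Y,\mathfrak s;\Z_2)$. This proves the assertion.

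Let $\mathcal M$ be the homogeneous ideal generated by the elements $\rho$. Note that $\deg\rho'=\deg\rho-2N$.

Suppose that $N<0$. Over $\mathcal R$ the homology has a basis in degrees less than $2Q$, while $\mathcal R$ has no elements of negative degree. So every $a$ of degree at least $2Q$ lies in $\mathcal A$. Moreover,
\[
|L_0|+2|L_2|+\max(-r,0)=Q+1-2N+\max(r,0)\ge Q+1 .
\]
Thus $\rho'$ is a multiple of the element $\rho$ associated with the partition in which $L_1$ and $L_2$ are exchanged. Each homogeneous element of $\mathcal M$ therefore acts on $PFH_*\otimes\Z_2$ like an element of $\mathcal M$ of larger degree. By iteration it acts as zero. Hence $\mathcal I_Q$ annihilates $PFH_*\otimes\Z_2$ for both signs of $N$.

It remains to show that $\cB_Q$ spans the quotient by $\mathcal I_Q$. The algebra $\A(X)\otimes\Z_2$ is spanned by the elements $b^\nu\eta_{L_0}\xi_{L_1}U^j$, where $L_0$ and $L_1$ are disjoint subsets of $\{1,\dots,g-1\}$. Put $\ell=|L_0|+2|L_1|+j$. Such an element lies in $\mathcal M$ in each of the following cases:
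\begin{itemize}
\item $\ell\ge Q+1$, by placing the index $g$ in $L_2$;
\item $\ell\ge Q$ and $\nu=1$, by placing $g$ in $L_0$ with $\eta_g=b$;
\item $\ell\ge Q$ and $j\ge1$, by placing $g$ in $L_1$, since $U+a_gb_g=U$.
\end{itemize}
The remaining elements have $\ell\le Q-1$, or have $\ell=Q$ and $j=\nu=0$. Expanding $\xi_{L_1}$ expresses them in terms of $\cB_Q$. So $\cB_Q$ spans the quotient by $\mathcal M$, which settles the case $N<0$. If $N>0$, replacing $\rho$ with $\rho'$ lowers the degree, and induction on the degree shows that $\cB_Q$ spans the quotient by $\mathcal I_Q$.

The map $a\mapsto\Phi(a\otimes\cdot)$ therefore descends to
\[
(\A(X)\otimes\Z_2)/\mathcal I_Q\to\operatorname{Hom}(PFH_*(Y,\omega,Q),\Z_2).
\]
By part \textbf{B}, it sends the spanning set $\cB_Q$ to the basis dual to $\{\mathbf x_a\}$. Hence it is an isomorphism and $\cB_Q$ is a basis. This gives the stated formula. \qed

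\end{document}
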